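\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Duffing oscillator and the accuracy of rational integrable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Addition of points on elliptic curves is used to construct real, birational, area preserving integrable maps that approximate the Duffing flow to order twelve. Twelve is the exact maximum for such maps conjugate to QRT maps. No rational area preserving map with a rational integral, whatever its degree, has order above fourteen.
\end{abstract}

\section{Introduction}

A discretization of an integrable system should ideally be explicit, canonical, integrable and accurate. We study how far these requirements are compatible for the Duffing equation
\[
\ddot q+4Aq+8Bq^3=0,\qquad H=p^2+Aq^2+Bq^4,
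\]
where $A$ and $B\ne0$ are real.

The classical rational integrable discretization is the map of McMillan and Suris \cite{mcm,sur}. Others come from polarization \cite{hq,mmq}; see \cite{gtw} for a recent discussion. These three-point schemes are second order accurate. The exact scheme of Potts \cite{potts} has coefficients that depend transcendentally on the amplitude. Tsiganov \cite{ts1,ts2} obtained maps that preserve $H$ itself from addition, doubling and tripling of points on the curve $H=E$. His addition map preserves area but is two-valued. The other two maps are rational, but they multiply area by $2$ and $3$ and do not approximate the flow.

The curve $H=E$ has only finitely many points over $\mathbb C(E)$ \cite{ss}. To get a single-valued addition map close to the identity one must therefore deform the curve, and the question is how much accuracy this costs.

By a \emph{rational discretization} we mean a map $\Phi_h$ whose components are rational in $q,p$, with coefficients that are Puiseux series in the step $h$. The series may be complex and formal, and the degree of the map is arbitrary. The map has \emph{order $k$} if its expansion in $h$ agrees with that of the time $h$ flow up to $O(h^{k+1})$. It is \emph{integrable} if it preserves $dq\wedge dp$ and a nonconstant rational function with coefficients of the same kind.

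\begin{theorem}
Let $A$ and $B\neq0$ be real.
\begin{enumerate}
\item There is a real birational integrable discretization of order $12$. It is birationally conjugate to a Quispel--Roberts--Thompson (QRT) map.
\item No integrable discretization that is birationally conjugate to a QRT map has order $k>12$.
\item No rational integrable discretization has order $k>14$.
\end{enumerate}
\end{theorem}

These statements are Propositions \ref{p12}, \ref{pqrt} and \ref{p14}. We use the known description of integrable plane maps as translations on elliptic curves \cite{dui,jrv,tsu}, the study of polar curves of invariant two-forms as in \cite{dl}, and Butcher's idea of raising the order by conjugation \cite{but}.

\section{Arithmetic on energy curves}

A genus one curve with a nonzero holomorphic vector field has \emph{invariants} $(a,b)$: the periods of the field are those of $dx/2y$ on
\[
y^2=x^3+ax+b .
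\]
Multiplying the field by $u$ replaces $(a,b)$ by $(u^4a,u^6b)$. For the Duffing flow on $H=E$,
\begin{equation}\label{duffinv}
a=4BE-\tfrac13A^2,\qquad b=-ca-c^3,\qquad c=\tfrac23A .
\end{equation}
Up to sign, the time $\tau$ flow adds the point $(x,y)=(\wp(\tau),-\wp'(\tau)/2)$. The number $\tau$ is the \emph{logarithm} of this point:
\begin{equation}\label{log}
\tau=x^{-1/2}\int_0^1\Bigl(1+\frac a{x^2}\lambda^4+\frac b{x^3}\lambda^6\Bigr)^{-1/2}d\lambda .
\end{equation}

Let $M=\sum_{i,j=0}^2M_{ij}\xi^i\eta^j$ define a smooth biquadratic curve. The QRT map \cite{qrt} is the product of its two involutions that fix $\xi$ and $\eta$ respectively. The field $(M_\eta,-M_\xi)$ has invariants $(-g_2/4,-g_3/4)$, where $g_2,g_3$ are the Eisenstein invariants of the quartic $\operatorname{disc}_\eta M$. By \cite[\S\S2.4, 2.5]{dui}, the QRT map adds the point $\pm(x,y)$ with
\begin{equation}\label{qrtpoint}
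\begin{aligned}
12x&=M_{11}^2-4M_{10}M_{12}-4M_{01}M_{21}+8M_{00}M_{22}+8M_{02}M_{20},\\
2y&=\det(M_{ij}).
\end{aligned}
\end{equation}
Let $\Sigma_0$ be the matrix of the form $2(z_0z_3-z_1z_2)$. Write $2M=z^T\mathbf Mz$ for $z=(1,\xi,\eta,\xi\eta)$, with $\mathbf M$ symmetric and $\operatorname{tr}\Sigma_0^{-1}\mathbf M=0$. Then
\begin{equation}\label{quartic}
\det(\mu\Sigma_0+\mathbf M)=Q:=\mu^4-6x\mu^2+8y\mu-3x^2-4a .
\end{equation}
Indeed, both sides are $SL_2\times SL_2$ invariant. For the generic normal form $\lambda_1(\xi^2\eta^2+1)+\lambda_2(\xi^2+\eta^2)+2\lambda_3\xi\eta$ both equal $((\mu+\lambda_3)^2-4\lambda_1^2)((\mu-\lambda_3)^2-4\lambda_2^2)$.

The order conditions will lead to the equation
\begin{equation}\label{ode}
\bigl(e\alpha/w^2\bigr)'=w^{-1/2},\qquad\text{that is,}\qquad (e\alpha)'w-2e\alpha w'=w^{5/2},
\end{equation}
for $\alpha=1+\alpha_1e+\alpha_2e^2$ and $w=1+\rho e+\sigma e^2+w_3e^3+\cdots$. Its coefficient of $e^j$ determines the $j$-th coefficient of $w$. For $j=1,2,3$ we get
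\begin{equation}\label{three}
\alpha_1=\frac{7\rho}4,\qquad \alpha_2=\frac{5\rho^2}8+\frac{11\sigma}6,\qquad w_3=\frac{\rho^3}{24}-\frac{13\rho\sigma}{18}.
\end{equation}

\subsection{Integrable maps of order twelve}

In the variables $\hat q=hq$, $\hat p=h^2p$, $\delta=Ah^2$, the time $h$ flow becomes the time one flow of $\hat H=\hat p^2+\delta\hat q^2+B\hat q^4$. Put $5z=4B\hat H+\delta^2$ and $\gamma=2\delta/3$. The invariants are
\[
a^\circ(z)=5z-3\gamma^2,\qquad b^\circ(z)=2\gamma^3-5\gamma z .
\]
The point $(x^\circ(z),y^\circ(z))$ with logarithm $1$ is analytic near $z=\delta=0$. At $\delta=0$,
\[
x^\circ=1-z+\tfrac13z^2-\tfrac2{39}z^3+\cdots,\qquad y^\circ=1+z-z^2+\tfrac{10}{39}z^3+\cdots .
\]
We change the energy variable and then truncate. Let
\[
w=1+\rho s+\sigma s^2+w_3s^3,\qquad z=\int_0^sw^{-1/2}ds .
\]
Let $x,y,a$ be the cubic Taylor polynomials in $s$ of $wx^\circ(z)$, $w^{3/2}y^\circ(z)$, $w^2a^\circ(z)$, and define $b=y^2-x^3-ax$. Subscripts on $x,y,a,b$ denote coefficients. Introduce parameters $d,t$, put $\rho=2t-d$, and choose $\sigma,w_3$ so that $x_2=t^2$ and $x_3=0$. At $\delta=0$ this gives
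\begin{equation}\label{w3}
\sigma=t^2+\frac{3\rho}4-\frac13,\qquad w_3=\frac{5\sigma}6-\frac{\rho^2}8-\frac\rho6+\frac2{39},
\end{equation}
and
\begin{align*}
x&=1+(\rho-1)s+t^2s^2,\qquad a=5s+\tfrac{35}4\rho s^2+\bigl(\tfrac{25}8\rho^2+\tfrac{55}6\sigma\bigr)s^3,\\
y&=1+\bigl(\tfrac32\rho+1\bigr)s+\tfrac18\bigl(3\rho^2+19\rho-12+12t^2\bigr)s^2+y_3s^3,\\
y_3&=\bigl(\tfrac34\rho+\tfrac{31}{12}\bigr)t^2-\tfrac1{16}\rho^3+\tfrac12\rho^2+\tfrac7{16}\rho-\tfrac{19}{36}.
\end{align*}
Here $b=O(s^4)$ and $b_6=y_3^2-t^6$. We want $b_4=b_6=0$, so we seek common zeros of $f=144(y_3-t^3)$ and $g=8tf-576b_4$:
\begin{equation}\label{fg}
\begin{aligned}
f={}&660t^2-(54d^2+288d-126)t+9d^3+72d^2-63d-76,\\
g={}&(480d-10020)t^2-(144d^3-468d^2-6588d+3024)t\\
&+27d^4+18d^3-1773d^2+1208d+1072 .
\end{aligned}
\end{equation}
We use the rectangle $\Pi_+$ of the $(d,t)$ plane for $B>0$, and $\Pi_-$ for $B<0$:
\[
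\Pi_+=[2.10,2.13]\times[0.50,0.52],\qquad \Pi_-=[0.744,0.748]\times[0.447,0.449].
\]

\begin{prop}\label{pdata}
Each rectangle contains a solution of $f=g=0$. With $t$ fixed, it extends to a real analytic function $d(\delta)$ for which $\deg b\le5$. If $u(s)$ is the logarithm of $(x,y)$ and $Z=\int_0^su\,ds$, then
\begin{equation}\label{match}
u^4a=a^\circ(Z)+O(s^4),\qquad u^6b=b^\circ(Z)+O(\delta s^4)+O(s^5).
\end{equation}
\end{prop}

\begin{proof}
Each polynomial in the table is monotone on the indicated side. Its rounded values at the two ends are listed.
\[
\begin{array}{llr|llr}
\multicolumn{3}{c|}{\Pi_+}&\multicolumn{3}{c}{\Pi_-}\\ \hline
d=2.10&f&-0.9,\ -1.8&t=0.447&f&-0.3,\ -0.7\\
d=2.13&f&2.2,\ 1.0&t=0.449&f&0.7,\ 0.3\\
t=0.50&g+16f&-15,\ -13&d=0.744&g+14f&-0.8,\ -0.7\\
t=0.52&g+16f&18,\ 19&d=0.748&g+14f&0.9,\ 1.0
\end{array}
\]
The Poincar\'e--Miranda theorem gives the solutions. The derivative
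\[
f_d=27d^2+144d-63-(108d+288)t
\]
has no zeros in $\Pi_\pm$, so the equation $y_3=t^3$ determines $d(\delta)$.

By construction $b=w^3b^\circ(z)+O(s^4)$, and the $s^4$ term of the error vanishes at $\delta=0$. Formula (\ref{log}) gives $u=w^{-1/2}+O(s^4)$, so $Z=z+O(s^5)$. Since $b(0)=O(\delta)$, this proves (\ref{match}).
\end{proof}

Next we realize these polynomials by a real pencil of biquadratics.

\begin{prop}\label{ppencil}
There is a real pencil $M=K-sD$, analytic in $\delta$ near $0$, with invariants $(a,b)$ and QRT point $(x,y)$, and with the following properties.
\begin{enumerate}
\item $K$ is a constant nondegenerate quadratic form in two polynomials $k_1,k_2$ of bidegree $(1,1)$. The form is definite for $B>0$ and indefinite for $B<0$.
\item At $\delta=0$ the curves $k_1=0$ and $k_2=0$ meet at the origin with multiplicity exactly two, and $D(0,0)\ne0$.
\item The curve $D=0$ is irreducible and has a cusp.
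\end{enumerate}
\end{prop}

\begin{proof}
The line of slope $\mu$ through $(x,y)$ meets the Weierstrass curve in two more points, and $Q(\mu,s)$ is the discriminant of the equation for their abscissas. The Weierstrass surface is singular at the point $(\gamma,0)$ of the fibre $s=0$, as it is for $a^\circ,b^\circ$. Hence the plane quartic $Q=0$ is singular at $s=0$, $\mu=\mu_0:=y(0)/(x(0)-\gamma)$. Thus
\[
Q=Q_2+Q_3+Q_4,
\]
where $Q_j$ is homogeneous of degree $j$ in $s$ and $\nu=\mu-\mu_0$. At $\delta=0$, $s=1$, $\nu=v+t$, using $f=0$, we have
\begin{gather*}
Q_2=20(v-v_*),\qquad Q_3=4v^3+6(d+1)v^2+\kappa_1v+\kappa_0,\qquad Q_4=v^3(v+4t),\\
v_*=\tfrac14(3-2d),\qquad \kappa_1=3d^2-19d+50t-12,\\
\kappa_0=\tfrac12(d-4)(d^2-13d+30t-4)=4b_5/t^2 .
\end{gather*}
We first factor the sextic $S=Q_3^2-4Q_2Q_4$.

\emph{The case $B>0$.} On $\Pi_+$ we have $-13.9\le\kappa_1\le-12.6$ and $\kappa_0\ge10.5$. For $v\ge0$ the inequality of the means gives
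\[
4Q_2Q_4\le4\cdot2.5v^2(v+2.08)\cdot8v(v+0.315)\le(2.5v^3+13.2v^2+2.52v)^2 .
\]
Since $v^3\ge3v-2$, the cubic $Q_3$ exceeds the last bracket by at least
\[
1.5v^3+5.4v^2-16.42v+10.5\ge5.4v^2-11.92v+7.5>0 .
\]
For $-2.08\le v\le0$ we have $Q_3>10v^2+12|v|$ and $4Q_2Q_4\le64|v|^3$. For $v<-2.08$ we have $Q_2Q_4<0$. So $S>0$ on the real line, and $Q_3(v_*)>0$. Write $S=R_1^2+R_2^2$, where $R_1+iR_2$ has its roots in the upper half-plane, and put
\[
J=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
N=\frac1{2Q_2}\begin{pmatrix}Q_3+R_1&R_2\\R_2&Q_3-R_1\end{pmatrix}.
\]

\emph{The case $B<0$.} On $\Pi_-$ we have $-2.19\le\kappa_1\le-2.02$ and $-0.58\le\kappa_0\le-0.39$. Hence the coefficients of $S$, starting from $v^6$, have signs $+,+,-,+,-,+,+$, and $S>0$ on $[0,v_*]$. At $v=-1$ we have $|Q_3|<8.3$ and $4Q_2Q_4>86$. At $v=1/2$ we have $|Q_3|<1.64$ and $4Q_2Q_4>2.79$. So $S<0$ at both points.

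By Descartes' rule $S$ has exactly two negative roots, both simple. Each of the intervals $(v_*,1/2)$ and $(1/2,\infty)$ contains an odd number of roots, so one of them contains just one, which is simple. Let $R_1$ have these three simple roots, and write $S=R_1R_2$ with leading coefficients $4$. Then $R_1(v_*)<0$. Put
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
N=\frac1{2Q_2}\begin{pmatrix}R_1&Q_3\\Q_3&R_2\end{pmatrix}.
\]

\emph{The pencil.} In both cases the two cubic factors of $S$ are coprime, so they extend analytically in $\delta$ as forms in $\nu,s$. So does the factorization $Q_2=\ell_1\ell_2$, where $\ell_1=s$ at $\delta=0$. With $\varsigma=\operatorname{sign}B$,
\[
\det(J+N)=\varsigma Q/Q_2,\qquad \det N=\varsigma Q_4/Q_2 .
\]
Expand $N=U+N_1\ell_2^2/\ell_1+N_2\ell_1^2/\ell_2$, with $U$ linear and $N_i$ constant in $\nu,s$. Since $\det N$ has no double poles, $\det N_i=0$. The signs found above show that $N_1=n_1n_1^T$ and $N_2=\varsigma n_2n_2^T$ with nonzero real vectors $n_i$. By the Schur complement formula,
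\[
L=\begin{pmatrix}J+U&\ell_2n_1&\ell_1n_2\\ \ell_2n_1^T&-\ell_1&0\\ \ell_1n_2^T&0&-\varsigma\ell_2\end{pmatrix}
=\mu\Sigma+\mathbf M(s)\qquad\text{satisfies}\qquad\det L=Q .
\]
In particular $\det\Sigma=1$ and $\operatorname{tr}\Sigma^{-1}\mathbf M=0$. At $\delta=0$ the lower right $2\times2$ block of $\Sigma$ is $\operatorname{diag}(0,-20\varsigma)$, so $\Sigma$ has signature $(2,2)$. Bring $\Sigma$ to $\Sigma_0$ by a real change of basis, analytic in $\delta$, such that at $\delta=0$ the third basis vector represents $\xi=\eta=0$. By (\ref{quartic}), $\mathbf M(s)$ defines a pencil with the required $x,y,a$, and hence $b$.

Let $k_1,k_2$ be the first two of the old coordinates. Property 1 holds because $L=J\oplus0$ at $\nu=s=0$. At $\delta=0$ the line $k_1=k_2=0$ is tangent to the quadric $\Sigma$ and does not lie in it, and $L_{33}=-s$. This gives property 2.

Finally, $a_4=b_6=0$ means that $g_2=g_3=0$ for $\operatorname{disc}_\eta D$, so this quartic has a root of multiplicity at least three. The differential of $g_3$ vanishes at fourth powers of linear forms, whereas $b_5\ne0$. So the multiplicity is exactly three. Also $\det(D_{ij})=-2t^3\neq0$, so $D=0$ contains no line $\xi=\mathrm{const}$. This proves property 3.
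\end{proof}

\begin{prop}\label{p12}
The QRT map of this pencil, or its inverse, is conjugate by a real birational transformation to an integrable discretization $\Phi_h$ of order $12$. On every bounded set $\Phi_h$ is regular for small $h$, its error is uniformly $O(h^{13})$, and it has a rational integral $H+O(h^{12})$.
\end{prop}

\begin{proof}
\emph{Canonical coordinates.} Put
\[
s=\frac KD,\qquad \Omega=\frac5{4B}\,\frac{d\xi\wedge d\eta}D,\qquad F=\frac{5Z(s)-\delta^2}{4B}.
\]
The Hamiltonian field of $F$ with respect to $\Omega$ is $u(s)(M_\eta,-M_\xi)$. Its invariants are $(u^4a,u^6b)$, and its time one flow is the QRT map or its inverse.

Project the quadric to a plane from a general real point of $D=0$. This curve becomes a cuspidal cubic, which is $\eta_1=\xi_1^3$ in suitable real affine coordinates. The line at infinity corresponds to the plane through the centre of projection and the cuspidal tangent. That tangent meets the quadric only at the cusp. So for a general centre, $\xi_1,\eta_1$ are local coordinates at the origin. With $W=\eta_1-\xi_1^3$, the form $\Omega$ is a constant multiple of
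\[
d\xi_1\wedge dW/W=d(\xi_1/W)\wedge dW .
\]
We thus get real birational coordinates $\hat q,\hat p$, centred at the origin and analytic in $\delta$, with $\Omega=d\hat q\wedge d\hat p$.

\emph{The limit $h\to0$.} Change $k_1,k_2$ linearly so that $k_2=\xi\eta$ at $\delta=0$. The coefficient of $k_1^2$ in $K$ is nonzero, since otherwise (\ref{qrtpoint}) would give $x(0)=0$. So we may also take $K$ diagonal in $k_1,k_2$.

Give $\hat q,\hat p,\delta$ the weights $1,2,2$. After a linear canonical change and a shear $\hat p\to\hat p+\lambda\hat q^2+\lambda'\delta$, the part of $k_1$ of weight at most two is a nonzero multiple of $\hat p$. The corresponding part of $k_2$ is a combination of $\hat q^2$ and $\delta$, in which $\hat q^2$ occurs by property 2. After a canonical rescaling,
\[
F_h:=h^{-4}F(hq,h^2p)=\pm p^2+B'q^4+A'Aq^2+C'A^2+O(h),
\]
where $\pm B'$ has the sign of $B$ by property 1. The series in $h$ has coefficients in $\mathbb R[q,p,A]$, and it converges on any bounded complex set for small $h$. Our map is now the time $h$ flow of $F_h$.

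On $F_h=E$ we have $s=O(h^4)$. By (\ref{match}), the invariants of this flow are (\ref{duffinv}) up to $O(h^{12})$. Two cycles with intersection number one on the limit curve deform to a homology basis of the biquadratic. So the limit flow has the invariants (\ref{duffinv}). Comparing them gives $B'=B$, hence the upper sign, and then $A'=1$, $C'=0$. Thus $F_h=H+O(h)$. Moreover, along every cycle of a smooth affine curve $H=E$, the periods of $F_h$ and $H$ differ by $O(h^{12})$.

\emph{Removal of the lower terms.} Suppose that $F_h=H+h^jG+O(h^{j+1})$ with $1\le j\le11$. The $h^j$ term of a period is $-\frac d{dE}\oint G\,dt$, where $dt=dq/2p$. Hence $\oint G\,dt$ is independent of $E$ for every cycle. Using the time derivatives of $q^iH^l$ and $q^ipH^l$ to lower the degree, write
\[
G=\{\tilde G,H\}+c_0(H)+c_1(H)q+c_2(H)q^2,
\]
where $\tilde G$ and the $c_i$ are polynomials over $\mathbb R[A]$.

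Of the forms $dt$, $q\,dt$, $q^2dt$, only the second has a residue at infinity, and all its periods are independent of $E$. So $c_1$ is constant. Take a cycle around two adjacent branch points. As $E\to\infty$, the integrals $\oint dt$ and $\oint q^2dt$ are asymptotic to nonzero multiples of $E^{-1/4}$ and $E^{1/4}$. So $c_0=c_2=0$. For $A\ne0$, the two points $k_1=k_2=0$ are critical for $F_h$, with critical value $-A^2/4B$ for all $h$. Hence $G$ vanishes at $p=0$, $q^2=-A/2B$, and $c_1=0$. Being polynomial in $A$, $c_1$ also vanishes at $A=0$.

Thus $G=\{\tilde G,H\}$. Write $\tilde G$ as a combination of powers of real linear forms. The Hamiltonian flow of each summand is a polynomial shear. Conjugation by the product of these shears, taken at time $h^j$, removes $h^jG$ from $F_h$. It changes neither the periods nor the critical values. After at most eleven steps $F_h=H+O(h^{12})$, so the two time $h$ flows differ by $O(h^{13})$. Replacing $Z$ by its cubic Taylor polynomial in $F_h$ gives the rational integral.
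\end{proof}

\subsection{Order barriers}

Let $\mathbb K=\bigcup_n\mathbb C((h^{1/n}))$ and $\mathbb L=\mathbb K(q,p)$. Expansion in $h$ defines a non-Archimedean absolute value on $\mathbb L$, trivial on $\mathbb C(q,p)$, with $|h|<1$. A bar denotes the value at $h=0$. The Hamiltonian field of $H$ is denoted by $V_H$.

\begin{prop}\label{pcond}
Let $\Phi_h$ be a rational integrable discretization of order $k\ge1$. There are $a,b\in\mathbb K[e]$ and a point $(x,y)$ of $y^2=x^3+ax+b$ over $\mathbb K(e)$, with logarithm $hu$, such that
\[
\deg a\le3,\quad\deg b\le5,\qquad \bar a=e,\quad\bar b=-ce-c^3,\quad\bar u=1,
\]
and
\begin{equation}\label{cond}
(u^4a)'=u+O(h^k),\qquad u^6b+cu^4a+c^3=O(h^k).
\end{equation}
If $\Phi_h$ is birationally conjugate over $\mathbb K$ to a QRT map, then $x$ and $y$ are polynomials of degrees at most $2$ and $3$.
\end{prop}

\begin{proof}
\emph{The fibres.} On the completion of $\mathbb L$ we have $\Phi_h^*=\exp(hV)$, with a derivation $V=V_H+O(h^k)$. So $\Phi_h$ has infinite order. Its rational integrals form the field $\mathbb F=\mathbb L\cap\ker V$, which is algebraically closed in $\mathbb L$. By L\"uroth's theorem $\mathbb F=\mathbb K(e)$. The residue field $\bar{\mathbb F}$ lies in $\mathbb C(H)$. It is larger than $\mathbb C$, because $\bar{\mathbb L}=\mathbb C(q,p)$ has transcendence degree at most one over it.

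Hence the curve $\mathbb L/\mathbb F$ has a residue curve of genus one. The genus formula \cite[\S4]{bpr} says that the genus of a curve is the sum of the genera of its residue curves and the first Betti number of its skeleton. So our curve has genus at least one. It has a self-map of infinite order, so its genus is exactly one, and the given residue curve is its good reduction.

The map $\Phi_h$ multiplies the holomorphic differential by an algebraic integer. This integer reduces to $1$, so $\Phi_h$ is a translation. The Hamiltonian field $V_e$ of $e/4B$ is invariant under this translation of infinite order. It is therefore holomorphic on the generic fibre.

\emph{The degrees.} Consider the relatively minimal model of the fibration $e$, which is a rational surface. We use the following facts \cite{cd,ss}. There is at most one multiple fibre, of type ${}_m\mathrm I_n$; put $m=1$ if there is none. The canonical class is numerically $-1/m$ times a fibre. If $m=1$, there is a Weierstrass equation with $\deg a\le4$ and $\deg b\le6$, for which the divisor of $de\wedge dx/y$ is minus the fibre at infinity.

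The divisor of $dq\wedge dp$ on this model is vertical. By Zariski's lemma it is an integer combination of fibres, each divided by its multiplicity. If the coefficient of a fibre $e=e_0$ were positive, the form would vanish along the curve $e=e_0$ in $\mathbb P^2$, which is false. So the divisor is $-\Gamma$, where $m\Gamma$ is a fibre.

On any blow-up of $\mathbb P^2$ the poles of $dq\wedge dp$ lie in a tree of smooth rational curves. If $\Gamma$ had type $\mathrm I_n$, $n\ge0$, the poles on a common resolution would contain an elliptic curve or a cycle. Hence $\Gamma$ is additive and $m=1$. Placing $\Gamma$ at $e=\infty$, we see that the invariants $a,b$ of $V_e$ are polynomials of degrees at most $3$ and $5$.

Good reduction now gives $\bar{\mathbb F}=\mathbb C(H)$. After an affine change of $e$, its reduction $\bar e$ is a M\"obius function of $H$. Since $V_e$ has nonzero reduction, its Weierstrass function $\chi\in\mathbb L$ and its invariants reduce to those of $\bar V_e$. Thus
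\[
\bar a=H_*(d\bar e/dH_*)^4,\qquad H_*=4BH-A^2/3 .
\]
If $\bar e$ were not affine in $H$, this would have degree at least $7$ in $\bar e$. So we may take $\bar e=H_*$. Let $(x,y)$ be the translation point, with its sign chosen so that its logarithm $hu$ satisfies $V=uV_e$. Then $\bar a,\bar b,\bar u$ are as stated.

\emph{The order conditions.} By successively subtracting leading terms that lie in $\mathbb C(H)$, any $\phi$ in the completion of $\mathbb L$ can be written as $\phi_0+\phi_1$, with $\phi_0$ in the completion of $\mathbb F$ and $|\phi_1|=|V\phi|$. In particular $H_*=Z(e)+O(h^k)$ for some $Z$. Comparing Hamiltonian fields gives $Z'=u+O(h^k)$. Put
\[
\psi(\lambda)=\lambda^3+Z\lambda-cZ-c^3,\qquad \Delta_1=u^4a-Z,\qquad\Delta_0=u^6b+cZ+c^3 .
\]
Define $\phi=\int_{\bar\chi}^{u^2\chi}d\lambda/(2\sqrt{\psi})$ as a Taylor series in $u^2\chi-\bar\chi$. Then
\[
V\phi=\Bigl(1+\frac{\Delta_1u^2\chi+\Delta_0}{\psi(u^2\chi)}\Bigr)^{1/2}-1+O(h^k).
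\]
Suppose that $\max|\Delta_i|>|h^k|$. The leading term of $\phi_1$ is then a rational primitive of a nonzero form $(\lambda_1x+\lambda_0)dx/y^3$ on the Duffing curve. The odd part of this primitive is $R(x)/y$ with $\deg R\le1$. But for $R\ne0$ the numerator of $d(R/y)$ has degree at least two. So $\Delta_i=O(h^k)$, which gives (\ref{cond}).

For a QRT map, the parameter of the pencil generates $\mathbb F$. The biquadratics give $a,b,x,y$ as binary forms of degrees $4,6,2,3$ in this parameter. That Weierstrass equation is minimal, since a rational surface is not birational to the product of an elliptic curve and a line. So it agrees with ours up to a constant scaling.
\end{proof}

To use (\ref{cond}) we pass to large energies. Expand all functions in powers of $h$, and then expand the coefficients at $e=\infty$. For a positive rational power $\varepsilon$ of $h$, and a suitable $n$, let
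\[
\mathcal B_\varepsilon=\mathbb C[[h^{1/n},\hat e,1/e]],\qquad \hat e=\varepsilon^4e .
\]
This complete local ring consists of the series $\sum\phi_je^j$ with $|\phi_j|\le\min(1,|\varepsilon|^{4j})$. Setting $h^{1/n}=1/e=0$ gives a homomorphism $\phi\mapsto\phi^*\in\mathbb C[[\hat e]]$, which commutes with $e\,d/de$.

Put $X=h^2x$ and $Y=h^3y$, so that $\bar X=\bar Y=1$. Suppose that $|\varepsilon|\ge|h|$ and that $X$, $a/e$, $h^6b$ lie in $\mathcal B_\varepsilon$. Then $Y$ and $u$ are units of $\mathcal B_\varepsilon$, by the equation of the curve and (\ref{log}). For $k>12$, the two conditions (\ref{cond}) give
\begin{gather}
\alpha=(a/e)^*\ \text{ and }\ w=(u^{-2})^*\ \text{ satisfy (\ref{ode}) modulo }\hat e^4,\label{c1}\\
|b_j|\le\max\bigl(|c||\varepsilon|^{4j-4},|h|^k\bigr).\label{c2}
\end{gather}

\begin{prop}\label{pqrt}
An integrable discretization that is birationally conjugate to a QRT map has order at most $12$.
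\end{prop}

\begin{proof}
Let $k>12$. Take the least $|\varepsilon|\ge|h|$ for which $X,Y,a/e\in\mathcal B_\varepsilon$. Then $h^6b=Y^2-X^3-h^4aX$ lies in $\mathcal B_\varepsilon$. By (\ref{c2}), $(h^6b)^*$ is a constant multiple of $\hat e^5$.

Suppose that $|\varepsilon|>|h|$. Then $w=X^*$ and $Y^{*2}-X^{*3}=O(\hat e^5)$. The polynomial $2X^*(Y^*)'-3Y^*(X^*)'$ has degree at most three and is $O(\hat e^4)$, so it vanishes. Hence $Y^{*2}=X^{*3}$ and $w=(1+\lambda\hat e)^2$. The last equation of (\ref{three}) reads $10\lambda^3/9=0$. So $X^*=Y^*=\alpha=1$, which contradicts the choice of $\varepsilon$.

Thus $\varepsilon=h$. Put $\hat e=5s$ and $z=\int_0^sw^{-1/2}ds$. By (\ref{c1}), modulo $s^5$,
\[
\hat e\alpha=5w^2z,\qquad X^*=wx^\circ(z),\qquad Y^*=w^{3/2}y^\circ(z).
\]
These are the polynomials of Section 2.1 at $\delta=0$, with $x_3=b_4=b_6=0$. Since $y_3^2=x_2^3$, we can write $x_2=t^2$ and $y_3=t^3$. So (\ref{w3}) holds for a complex solution of $f=g=0$. The formula for $w_3$ in (\ref{three}) is homogeneous, so it holds in the variable $s$ as well.

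Extend the $13$-adic absolute value to $\mathbb C$. If $|d|_{13}>1$, the Newton polygon of $f$ gives $t\sim9d^2/110$ or $t\sim d/6$, where $\sim$ means equality up to $13$-adically smaller terms. Then $g\sim48dt(10t-3d^2)\neq0$ or $g\sim3d^4\ne0$, respectively. So $d$ is $13$-adically integral, and hence so are $t,\rho,\sigma$. Now $w_3$ is integral by (\ref{three}). By (\ref{w3}) it is not, because of the term $2/39$. This is a contradiction.
\end{proof}

For a general integrable map the degrees of $x$ and $y$ are unbounded. We control them through the function
\begin{equation}\label{r}
r=\frac{3yx'}x-2y'=\frac{2ax'-a'x-b'+3bx'/x}{y}.
\end{equation}
The second expression shows that $r$ is regular at the finite poles of $x$. It also shows that $r=O(e)$ at infinity if $x$ grows at least like $e^2$. Otherwise $y=O(e^2)$, and the first expression gives $r=O(e)$. Therefore
\begin{equation}\label{rpf}
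r=(\text{linear polynomial})+\sum_i\frac{3y(e_i)}{e-e_i},\qquad y(e_i)^2=b(e_i),
\end{equation}
where $e_i$ runs over the zeros of $x$, with multiplicities.

\begin{prop}\label{p14}
A rational integrable discretization has order at most $14$.
\end{prop}

\begin{proof}
Let $k>14$, and define a power $\varepsilon_0$ of $h$ by
\[
|\varepsilon_0|=\max_{j\ge2}\bigl(|h|,\ |a_j|^{1/(4j-4)},\ |b_j|^{1/(4j-6)}\bigr)<1 .
\]

\emph{Step 1: $|c\varepsilon_0^2|<|h|$.} We may assume $c\ne0$. Let
\[
|\varepsilon_1|=\max_{j\ge2}\max(|a_j|,|b_j|)^{1/(4j-4)}.
\]
Since $|\varepsilon_0|\le\max(|h|,|\varepsilon_1|)$, it suffices to show that $|\varepsilon_1|^{24}\le|h|^k$.

Suppose not. In $\mathcal B_{\varepsilon_1}$, the reductions $\alpha=(a/e)^*$ and $\beta=(-b/ce)^*$ have degrees at most $2$ and $4$ and constant terms $1$. They are not both constant. By Hensel's lemma the equation
\[
\frac ae\,\omega+\frac b{ce}+\frac{c^2}e\,\omega^3=0
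\]
has a root $\omega\in\mathcal B_{\varepsilon_1}$, with $\bar\omega=1$ and $\omega^*=\beta/\alpha$. The root is simple, so the second condition (\ref{cond}) gives $\omega=u^{-2}+O(h^k)$. By the first condition, $w=\beta/\alpha$ satisfies (\ref{ode}) modulo $\hat e^7$.

Put $\rho=12m$ and $\sigma=6n$. Continuing (\ref{three}), we obtain
\begin{align*}
19w_4&=-16956m^4+10716m^2n-267n^2,\\
23w_5&=241056m^5-155520m^3n+9768mn^2,\\
27w_6&=-426mw_5-(1170m^2+155n)w_4\\
&\qquad+48600m^6-34020m^4n+6330m^2n^2-135n^3 .
\end{align*}
The coefficients of $\beta=\alpha w$ therefore satisfy
\begin{align*}
437\beta_5&=-7m(111132m^4-74556m^2n+27619n^2),\\
19(9\beta_6-47m\beta_5)&=4135212m^6-3622032m^4n+1209499m^2n^2-13493n^3 .
\end{align*}
Both must vanish. The quadratic in $n/m^2$ is primitive and has negative discriminant. It does not divide the cubic, by Gauss's lemma, since $27619\nmid13493$. Hence $m=n=0$ and $\alpha=\beta=1$, a contradiction.

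\emph{Step 2: $x$ has no zeros with $1<|e|<|\varepsilon_0|^{-4}$.} On this annulus $|a-e|<|e|$ and $|b|<|e|^{3/2}$. Let $\|x\|_R$ be the generic value of $|x|$ on the circle $|e|=R$. It is continuous and piecewise monomial in $R$, and $\|x\|_1=|h|^{-2}$.

If $\|x\|_R$ reached $R^{1/2}$ in the annulus, rescaling and reduction would give a point of $y^2=x^3+ex$ over $\mathbb C(e)$ with $x\ne0$. This curve has singular fibres $\mathrm{III}$ and $\mathrm{III}^*$, and its only finite point is $(0,0)$ \cite{ss}. So $\|x\|_R>R^{1/2}$ throughout the annulus.

Now let $e_0$ be a zero of $x$ in the annulus. The generic value of $|x|$ on $|e-e_0|=R'$ tends to $0$ with $R'$, and it exceeds $|e_0|^{1/2}$ at $R'=|e_0|$. Take the least $R'$ at which it equals $|e_0|^{1/2}$. Rescaling and reduction give a nonconstant rational parametrization of the elliptic curve $y^2=x^3+x$, which is impossible.

\emph{Step 3: reduction of $r$.} Take the least $|\varepsilon|\ge|\varepsilon_0|$ such that $x$ has no poles with $1<|e|<|\varepsilon|^{-4}$. Since $\bar X=1$, the function $X$ is a constant with reduction $1$ times a product of factors
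\[
(1-\lambda/e)^{\pm1},\quad|\lambda|\le1,\qquad\text{and}\qquad(1-e/\lambda)^{\pm1},\quad|\lambda|\ge|\varepsilon|^{-4}.
\]
So $X\in\mathcal B_\varepsilon$, the function $X^*$ is rational, and (\ref{c1}) and (\ref{c2}) hold. As $k>14$ and $\deg b\le5$, they give
\begin{equation}\label{bsmall}
|b_j|<|\varepsilon|^{4j-6}\quad\text{for all }j .
\end{equation}

Zeros $e_i$ with $|e_i|\le1$ contribute only negative powers of $e$ to (\ref{rpf}). By Step 2 the other zeros satisfy $|e_i|\ge|\varepsilon_0|^{-4}$. For them, (\ref{c2}) and Step 1 give
\[
|y(e_i)|^2|e_i|^{-6}\le\max\bigl(|c||\varepsilon|^{16},|h|^k\bigr)\,|\varepsilon_0|^4<|h|^2|\varepsilon|^{16}.
\]
So for $j\ge2$ the coefficient of $e^j$ in $r/h$ has absolute value less than $|\varepsilon|^{4j}$. Put $\hat a=\hat e\alpha$, and let primes now refer to $\hat e$. By (\ref{r}) and (\ref{bsmall}), $r/h$ lies in $\mathcal B_\varepsilon$, and
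\[
\ell:=-(r/h)^*=\frac{\hat a'X^*-2\hat a(X^*)'}{Y^*}
\]
is a polynomial of degree at most one.

\emph{Step 4: the contradiction.} Let $\vartheta=1$ if $\varepsilon=h$, and $\vartheta=0$ otherwise. Then
\[
Y^{*2}=X^{*3}+\vartheta\hat aX^*,\qquad u^*=\int_{X^*}^\infty\frac{d\lambda}{2\sqrt{\lambda^3+\vartheta\hat a\lambda}} .
\]
The product $\hat a^{1/4}u^*$ depends only on $X^*/\sqrt{\hat a}$. Differentiating it gives
\[
4\hat a(u^*)'+\hat a'u^*=\ell .
\]
So (\ref{c1}) says that $w=\ell$ modulo $\hat e^4$, and hence $\sigma=w_3=0$. By (\ref{three}), $\rho=0$ and $\alpha=\ell=1$. The equation $4\hat e(u^*)'+u^*=1$ now gives $u^*=1$.

If $\vartheta=1$, then $X^*=\tau^2\wp(\tau)$, where $\tau^4=\hat e$ and $\wp$ belongs to $y^2=x^3+x$. This function has infinitely many poles, but $X^*$ is rational.

If $\vartheta=0$, then $X^*=1$. Also $|\varepsilon|>|\varepsilon_0|$, by $\alpha=1$ and (\ref{bsmall}). So $x$ has a pole and no zero on the circle $|e|=|\varepsilon|^{-4}$. Then $X^*$ has a pole, which is again a contradiction.
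\end{proof}

\section{Conclusion}

Deforming the energy curves turns the two-valued addition map of \cite{ts1} into a real birational map. This map is canonical and integrable, and it has order twelve where the McMillan--Suris map has order two. It is obtained by a finite procedure from one root of the system (\ref{fg}). We make no claim about its numerical cost.

The order of a canonical integrator can always be raised by composing it with itself at different step sizes. Proposition \ref{p14} shows that neither this nor any other construction can pass order fourteen while the map and its integral stay rational. For maps conjugate to QRT maps the maximum is exactly twelve. We have not decided whether a translation point of higher degree can reach order $13$ or $14$, and we have not treated maps that preserve only a deformed area form.

\end{document}
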